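\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Fractal dimensions in Dirichlet spectra]
{Continuity of fractal dimensions in the Dirichlet spectrum of an arbitrary planar norm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\nu$ be a norm on $\R^2$ and let $\delta_\nu(\alpha)$ be the Dirichlet constant of the irrational number $\alpha$ with respect to $\nu$. We determine how much of Moreira's theorem on the Lagrange spectrum holds for $\delta_\nu$, with no smoothness or symmetry assumption on the norm. The Hausdorff dimension of $\{\delta_\nu\le c\}$ is continuous in $c$ with at most one exception, where it jumps to exactly $1/2$. The part of the spectrum below $c$ has twice the dimension of $\{\delta_\nu<c\}$, truncated at $1$. For the $L^p$ norm the jump occurs if and only if $p\le 2$.
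\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Classical spectra}

Write $\|\cdot\|$ for the distance to the nearest integer and $HD$ for Hausdorff dimension. The \emph{Lagrange spectrum} $L$ is the set of finite values of
$$k(\alpha)=\limsup_{q\to\infty}\,(q\|q\alpha\|)^{-1},\qquad \alpha\in\R\setminus\Q .$$
Moreira \cite{Mo} proved that $HD(\{k\le t\})$ depends continuously on $t$ and that
$$HD(L\cap(-\infty,t))=\min\{1,\,2HD(\{k<t\})\}.$$
Versions of this theorem for generic smooth functions on conservative horseshoes are due to Cerqueira, Matheus and Moreira \cite{CMM} when the horseshoe has dimension less than one, and to Lima, Moreira and Villamil \cite{LMV} in general.

The counterpart of $k$ in uniform approximation is the Dirichlet constant
$$\delta(\alpha)=\limsup_{Q\to\infty}\ Q\min_{1\le q\le Q}\|q\alpha\|.$$
It is at most $1$, and Davenport and Schmidt \cite{DS} showed that it is smaller than $1$ exactly when $\alpha$ has bounded partial quotients. Its values form the \emph{Dirichlet spectrum}. Like $L$, this set has isolated points, gaps and a final interval; see \cite{La} and the references there.

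\subsection{The spectrum of a norm}

Following Hermite and Minkowski, one can attach such a constant to any norm $\nu$ on $\R^2$. Put $g_t=\operatorname{diag}(e^t,e^{-t})$ and $\Lambda_\alpha=\{(q\alpha-p,q):p,q\in\Z\}$, and define
$$\delta_\nu(\alpha)=\limsup_{t\to\infty}\ \min_{z\in\Lambda_\alpha\setminus\{0\}}\nu(g_tz)^2,
\qquad \mathbb{D}_\nu=\{\delta_\nu(\alpha):\alpha\in\R\setminus\Q\}.$$
The supremum norm gives back $\delta$. We always have $\delta_\nu\le1/\Delta_\nu$, where $\Delta_\nu$ is the critical determinant of the unit ball. Many authors work with $\Delta_\nu\delta_\nu$, which only rescales the spectrum.

Andersen and Duke \cite{AD} studied $\delta_\nu$ for norms that are symmetric in the coordinate axes, and found the minimum of $\mathbb{D}_\nu$ for the $L^p$ norms. The set where $\delta_\nu<1/\Delta_\nu$ was studied by Kleinbock and Rao \cite{KR} and by Moshchevitin and Shulga \cite{MS}. Shulga \cite{Sh} proved that the spectrum of the $L^1$ norm is an interval. For matrices of any size other than $1\times1$, Agin and Weiss \cite{AW} proved that the Dirichlet spectrum is always an interval, and they point out that many questions about the one-dimensional spectrum remain open.

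Here we ask whether Moreira's theorem holds for $\delta_\nu$. Thus we consider the functions
$$D_\nu(c)=HD(\{\alpha\notin\Q:\delta_\nu(\alpha)\le c\})
\quad\text{and}\quad
d_\nu(c)=HD(\mathbb{D}_\nu\cap(-\infty,c)),$$
with $HD(\emptyset)=0$. To our knowledge their behaviour was not known for a general norm.

The results on horseshoes do not apply, for two reasons. First, a bound on $\delta_\nu(\alpha)$ need not bound the partial quotients of $\alpha$. This brings in the parameter
$$c_\nu=\inf\{\delta_\nu(\alpha):\alpha\text{ has unbounded partial quotients}\}.$$
Second, the length of the shortest vector of a lattice is only a Lipschitz function, and its level sets can be complicated. For instance, the set of lattices where it is maximal can have any dimension between $0$ and $1$ \cite{KRS}.

\section{Statement of the results}

We denote one-sided limits by $D_\nu(c^\pm)$. Note that $D_\nu(c^-)=HD(\{\delta_\nu<c\})$.

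\begin{theorem}\label{thm1}
Let $\nu$ be any norm on $\R^2$. Then $D_\nu$ is continuous at every $c\ne c_\nu$, and
$$D_\nu(c_\nu^+)=D_\nu(c_\nu)=\max\{1/2,\,D_\nu(c_\nu^-)\}.$$
\end{theorem}

\begin{theorem}\label{thm2}
For every norm $\nu$ on $\R^2$ and every $c\in\R$,
$$d_\nu(c)=\min\{1,\,2D_\nu(c^-)\}.$$
In particular $d_\nu$ is continuous at every $c\neq c_\nu$, and $d_\nu(c)=1$ for $c>c_\nu$.
\end{theorem}

So Moreira's dimension formula holds for all norms, and his continuity statement holds if and only if $D_\nu(c_\nu^-)\ge1/2$. Both cases occur.

\begin{corollary}\label{cor}
Let $\nu$ be the $L^p$ norm. If $2<p\le\infty$, then $D_\nu$ and $d_\nu$ are continuous on $\R$. If $1\le p\le2$, then each has exactly one discontinuity, at $c=1$, where $D_\nu$ jumps from $0$ to $1/2$ and $d_\nu$ jumps from $0$ to $1$.
\end{corollary}

The proofs rest on a convexity inequality, Lemma \ref{convex}, which takes the place of smoothness. It implies that the relevant level sets are finite unions of sets that never meet all the cells of a $5\times3$ grid. This combinatorial property is enough to approximate $\{\delta_\nu\le c\}$ by Cantor sets on which $\delta_\nu<c$.

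\section{Preliminary results}

From now on $\nu$ is fixed, and we write $D$ for $D_\nu$.

\subsection{Continued fractions}

A \emph{word} is a finite sequence $w=w_1\dots w_n$ of positive integers, with length $|w|=n$ and transpose $w^t=w_n\dots w_1$. Let $q(w)$ be the denominator of $[0;w_1,\dots,w_n]$, and put
$$\gamma_w(x)=[0;w_1,\dots,w_{n-1},w_n+x],\qquad I(w)=\gamma_w([0,1]).$$
For the empty word, $q=1$ and $\gamma$ is the identity. Distinct words of the same length give intervals with disjoint interiors. We use the standard relations
\begin{gather}
q(w^t)=q(w)\ge2^{(|w|-1)/2},\qquad q(v)q(w)\le q(vw)\le2q(v)q(w),\label{cont}\\
\gamma_w(x)=\gamma_w(0)\pm\frac{x}{q(w)^2(1+\beta_wx)},\qquad 0\le\beta_w\le1.\label{branch}
\end{gather}
In particular $(2q(w))^{-2}\le|\gamma_w'|\le q(w)^{-2}$ on $[0,1]$.

A \emph{block set} is a finite set $\cB$ of nonempty words of the same even length. Let $K(\cB)$ be the set of numbers $[0;b_1b_2\dots]$ with all $b_i\in\cB$, and let $\cB^t=\{b^t:b\in\cB\}$. For $s>0$, we call $\cB$ \emph{$s$-large} if
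$$\sum_{b\in\cB}(2q(b))^{-2s}\ge1 .$$
In that case $\cB$ has at least two elements, and $K(\cB)$ and $K(\cB^t)$ have dimension at least $s$, by \cite[Proposition 9.7]{Fa}.

\subsection{A symbolic formula}

For $(x,y)\in[0,1]^2$ and $n\in\Z$ put
$$M(x,y)=\frac1{\sqrt{1+xy}}\begin{pmatrix}1&-x\\y&1\end{pmatrix},
\qquad \nu_n(z_1,z_2)=\nu((-1)^{n-1}z_1,z_2).$$
Fix $T>0$ so large that the maximum of $\nu$ on $[-e^{-T},e^{-T}]^2$ is smaller than all the numbers $\nu_n(M(x,y)\xi)$ with $\xi\in\Z^2\setminus\{0\}$. Define
\begin{equation}\label{defF}
F_n(x,y)=\max_{|t|\le T}\ \min_{\xi\in\Z^2\setminus\{0\}}\nu_n(g_tM(x,y)\xi)^2 .
\end{equation}
By compactness the minimum can be restricted to a fixed finite set of vectors $\xi$. Hence $F_n$ is positive and Lipschitz. It depends only on the parity of $n$.

\begin{lemma}\label{perron}
Let $\alpha=[a_0;a_1,a_2,\dots]$, $x_n=[0;a_{n+1},a_{n+2},\dots]$ and $y_n=[0;a_n,\dots,a_1]$. Then $\delta_\nu(\alpha)=\limsup_{n}F_n(x_n,y_n)$.
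\end{lemma}

\begin{proof}
Let $p_n/q_n$ be the convergents and write $\zeta_n=(q_n\alpha-p_n,q_n)=((-1)^n\eta_n,q_n)$. Then $x_n=\eta_n/\eta_{n-1}$, $y_n=q_{n-1}/q_n$ and $q_n\eta_{n-1}(1+x_ny_n)=1$. Define times $t_n\nearrow\infty$ by $e^{2t_n}=q_n/\eta_{n-1}$. The basis $\zeta_{n-1},\zeta_n$ of $\Lambda_\alpha$, written in columns, satisfies
\begin{equation}\label{basis}
g_{t_n}(\zeta_{n-1},\zeta_n)=\operatorname{diag}((-1)^{n-1},1)\,M(x_n,y_n).
\end{equation}
So $F_n(x_n,y_n)$ is the maximum of $\min_z\nu(g_tz)^2$ over $|t-t_n|\le T$. If $t_n+T<t<t_{n+1}-T$, then \eqref{basis} for $n$ and $n+1$ gives $g_t\zeta_n\in[-e^{-T},e^{-T}]^2$. By the choice of $T$, such times do not affect the upper limit.
\end{proof}

Let $\overline\N=\N\cup\{\infty\}$ be the one-point compactification of $\N=\{1,2,\dots\}$, and let $\sigma$ be the shift on $\overline\N^{\,\Z}$. For a sequence $\theta$ in this space put
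\begin{gather*}
x_n(\theta)=[0;\theta_{n+1},\theta_{n+2},\dots],\qquad y_n(\theta)=[0;\theta_n,\theta_{n-1},\dots],\\
f_n(\theta)=F_n(x_n(\theta),y_n(\theta)),
\end{gather*}
where $1/\infty=0$. These functions are continuous and $f_{n+2}=f_n\circ\sigma^2$. Lemma \ref{perron} says that $\delta_\nu(\alpha)=\limsup_n f_n(\theta)$, where $\theta_n=a_n$ for $n\ge1$ and $\theta_n=\infty$ for $n\le0$.

We write $(i,j]$ for the set of positions $i+1,\dots,j$. There are numbers $\varepsilon_R\to0$ such that
\begin{equation}\label{modulus}
|f_n(\theta)-f_n(\theta')|\le\varepsilon_R\quad\text{if $\theta$ and $\theta'$ agree on }(n-R,n+R].
\end{equation}

For a block set $\cB$, let $\Sigma(\cB)$ be the set of bi-infinite concatenations of words of $\cB$ in which every block starts at an odd position. It is compact and $\sigma^2$-invariant. Let $\bar f(\cB)$ be the maximum of all the $f_n$ on it. By \eqref{modulus},
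\begin{equation}\label{KB}
\delta_\nu\le\bar f(\cB)\quad\text{on }K(\cB).
\end{equation}

\subsection{Convexity}

We shall use the identity
\begin{equation}\label{cosh}
g_{t+h}+g_{t-h}=2\cosh(h)\,g_t .
\end{equation}
It shows that $t\mapsto\mu(g_tz)$ is convex for every norm $\mu$ and every $z\in\R^2$.

\begin{definition}
A function $\phi:[0,1]^2\to(0,\infty)$ is \emph{elementary} if
$$\phi(x,y)=\min_{t\in J}N(g_tM(x,y)),\qquad N(A)=\max\{\mu(A\xi),\mu(A\xi')\},$$
where $\mu$ is a norm on $\R^2$, $\xi,\xi'\in\Z^2\setminus\{0\}$, and $J$ is a compact interval or a point.
\end{definition}

Such a function is Lipschitz, and $N$ is a seminorm on $2\times2$ matrices.

\begin{lemma}\label{finite}
There is a finite set $\Phi$ of elementary functions such that for all $n$ and $(x,y)$ we have $F_n(x,y)=\phi(x,y)^2$ for some $\phi\in\Phi$.
\end{lemma}

\begin{proof}
Put $h_\xi(t)=\nu_n(g_tM(x,y)\xi)$ for the finitely many $\xi$ needed in \eqref{defF}. Suppose that $\min_\xi h_\xi$ attains its maximum $\rho$ over $[-T,T]$ at $t_0$. If $t_0=\pm T$, take $J=\{t_0\}$ and let $\xi=\xi'$ be a minimizing vector.

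Otherwise, some $\xi$ satisfies $h_\xi(t)\le\rho$ along a sequence $t\searrow t_0$. Then $h_\xi(t_0)=\rho$, and convexity gives $h_\xi\ge\rho$ to the left of $t_0$. In the same way some $\xi'$ has $h_{\xi'}(t_0)=\rho$ and $h_{\xi'}\ge\rho$ to the right of $t_0$. Hence $\rho=\min_{|t|\le T}\max\{h_\xi(t),h_{\xi'}(t)\}$.
\end{proof}

\begin{lemma}\label{convex}
Let $\phi$ be elementary, and let $z_0=(x_0,y_0)$ and $z_1=(x_1,y_1)$ satisfy $(x_0-x_1)(y_0-y_1)\le0$. There is a smooth path $z_\lambda$, $0\le\lambda\le1$, from $z_0$ to $z_1$, whose coordinates stay between those of its endpoints, such that
$$\phi(z_\lambda)\le(1-\lambda)\phi(z_0)+\lambda\phi(z_1).$$
If $(x_0-x_1)(y_0-y_1)<0$, the inequality is strict for $0<\lambda<1$.
\end{lemma}

\begin{proof}
The matrices
$$A=\begin{pmatrix}a&-ax\\dy&d\end{pmatrix},\qquad a,d>0,\quad t:=\tfrac12\log\tfrac ad\in J,\quad z:=(x,y)\in[0,1]^2,$$
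form a convex cone, because these conditions are linear inequalities in the entries. We call $t$ the time of $A$ and $z$ its base point. Since $A=\sqrt{\det A}\,g_tM(z)$, we have $\phi(z)\le N(A)/\sqrt{\det A}$.

Choose $A_i$ in the cone with base point $z_i$, $\det A_i=1$ and $N(A_i)=\phi(z_i)$. Let $z_\lambda$ be the base point of $A_\lambda=(1-\lambda)A_0+\lambda A_1$. Its coordinates are weighted averages of those of $z_0$ and $z_1$, and
\begin{equation}\label{chain}
\phi(z_\lambda)\le\frac{N(A_\lambda)}{\sqrt{\det A_\lambda}}\le\frac{(1-\lambda)\phi(z_0)+\lambda\phi(z_1)}{\sqrt{\det A_\lambda}} .
\end{equation}
Expanding the determinant gives
\begin{equation}\label{det}
\begin{gathered}
\det A_\lambda=1+\lambda(1-\lambda)(\beta-2),\\
\beta=a_0d_1(1+x_0y_1)+a_1d_0(1+x_1y_0).
\end{gathered}
\end{equation}
As $a_id_i(1+x_iy_i)=1$, the product of the two terms of $\beta$ equals
$$\frac{(1+x_0y_1)(1+x_1y_0)}{(1+x_0y_0)(1+x_1y_1)}
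=1-\frac{(x_0-x_1)(y_0-y_1)}{(1+x_0y_0)(1+x_1y_1)}.$$
By the inequality of arithmetic and geometric means, $\beta\ge2$, and $\beta>2$ when $(x_0-x_1)(y_0-y_1)<0$.
\end{proof}

\begin{lemma}\label{grid}
Let $I_1<\dots<I_5$ and $J_1<J_2<J_3$ be two families of pairwise disjoint subintervals of $[0,1]$. No level set of an elementary function meets all fifteen rectangles $I_i\times J_j$.
\end{lemma}

\begin{proof}
Suppose that $\{\phi=\rho\}$ does, and let $(x,y)$ be one of its points in $I_3\times J_2$. Join its points in $I_1\times J_3$ and $I_2\times J_1$ by the path of Lemma \ref{convex}. This path crosses height $y$ at a point $(x',y)$ with $x'<x$ and $\phi(x',y)<\rho$. From $I_4\times J_3$ and $I_5\times J_1$ we get in the same way $x''>x$ with $\phi(x'',y)<\rho$. The path from $(x',y)$ to $(x'',y)$ passes through $(x,y)$, so $\phi(x,y)<\rho$, a contradiction.
\end{proof}

\subsection{Images of Cantor sets}

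The two lemmas of this subsection are needed only for Theorem \ref{thm2}.

\begin{lemma}\label{regular}
Let $\phi$ be elementary and let $K,K'\subset(0,1)\setminus\Q$ be Cantor sets. There are $z_*\in K\times K'$ and a linear form $\ell$, both of whose coefficients are nonzero, such that
$$\phi(z)-\phi(z')=\ell(z-z')+o(|z-z'|)\qquad\text{as }z,z'\to z_* .$$
\end{lemma}

\begin{proof}
We first show that $\phi(z)+C|z|^2$ is convex for some $C$. Take points $z\pm k$ of the square, and let $t\pm h\in J$ be minimizing times for them. By \eqref{cosh} and Taylor's formula,
$$\tfrac12\big(g_{t+h}M(z+k)+g_{t-h}M(z-k)\big)=\cosh(h)\,g_tM(z)+O(|h||k|+|k|^2).$$
Apply $N$. Since $\phi$ has a positive minimum,
\begin{align*}
\tfrac12\big(\phi(z+k)+\phi(z-k)\big)&\ge(1+h^2/2)\,\phi(z)-O(|h||k|+|k|^2)\\
&\ge\phi(z)-C|k|^2 ,
\end{align*}
which is the required convexity.

Next we show that for irrational $y$ there is at most one $x\in(0,1)$ with $\partial_x\phi(x,y)=0$. By Lemma \ref{convex}, such an $x$ minimizes $\phi(\cdot,y)$. Suppose that the minimum $\rho$ is attained at $x_0\ne x_1$, and use the notation of the proof of that lemma with $y_0=y_1=y$. Then \eqref{chain} and \eqref{det} force $\beta=2$, $\det A_\lambda=1$ and $N(A_\lambda)=\rho$. Here $\beta=d_1/d_0+d_0/d_1$, so $d_0=d_1$. Thus $A_0$ and $A_1$ have the same second row. As they have the same determinant, their first rows differ by a nonzero multiple of $(y,1)$.

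It follows that $a_0\ne a_1$, so the time of $A_{1/2}$ is interior to $J$. Since $y$ is irrational, it also follows that $A_\lambda\xi$ runs through a nondegenerate horizontal segment centred at $A_{1/2}\xi$. On this segment $\mu\le\rho$. For small $t>0$ the segment contains $e^tg_tA_{1/2}\xi$, so $\mu(g_tA_{1/2}\xi)\le e^{-t}\rho$. The same holds for $\xi'$. Hence $\phi(z_{1/2})<\rho$, a contradiction.

Conjugation by the rotation of angle $\pi/2$ turns $g_tM(x,y)$ into $g_{-t}M(y,x)$. So $(x,y)\mapsto\phi(y,x)$ is elementary, and the last statement also holds with the variables exchanged.

A convex function of one variable is differentiable outside a countable set. Therefore the Borel subset of $K\times K'$ where $\partial_x\phi$ is zero or undefined has countable horizontal sections, and the corresponding set for $\partial_y\phi$ has countable vertical sections. By Fubini's theorem for a product of nonatomic measures, some $z_*\in K\times K'$ lies in neither. A convex function whose partial derivatives exist at $z_*$ is differentiable there, and its subgradients at $z$ converge to its gradient as $z\to z_*$ \cite[Theorem 25.2 and Corollary 24.5.1]{Ro}. This gives the lemma.
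\end{proof}

We now recall Moreira's dimension formula (\cite[Section 2]{Mo}, \cite{Mo2}). If $K,K'$ are regular Cantor sets of class $C^2$ and $K$ is non essentially affine, then $HD(K+K')=\min\{1,HD(K)+HD(K')\}$. The sets $K(\cB)$ with $\#\cB\ge2$ are non essentially affine \cite[Proposition 1]{Mo}, and this property is preserved by smooth changes of coordinate. So if $\cB$ is $s$-large and $\psi,\psi'$ are smooth diffeomorphisms defined near $[0,1]$, then
\begin{equation}\label{formula}
HD\big(\psi(K(\cB))+\psi'(K(\cB^t))\big)\ge\min\{1,2s\}.
\end{equation}
We transfer this to elementary functions by iterating an estimate at one scale, a standard device (compare \cite{HS}).

\begin{lemma}\label{image}
If $\phi$ is elementary, $\cB$ is $s$-large and $w,w'$ are words, then the image under $\phi$ of $E=\gamma_w(K(\cB))\times\gamma_{w'}(K(\cB^t))$ has dimension at least $\min\{1,2s\}$.
\end{lemma}

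\begin{proof}
Fix $0<d<\min\{1,2s\}$ and put $C_0=\max_{b\in\cB}(2q(b))^2$. A \emph{box of scale $r$} is a rectangle $I(v)\times I(v')$, where $v$ is $w$ followed by blocks of $\cB$, $v'$ is $w'$ followed by blocks of $\cB^t$, and $q(v)^{-2},q(v')^{-2}\in[r,C_0r]$. By \eqref{cont}, each point of $E$ lies in boxes of all small scales, and these can be taken nested. The image under $\phi$ of a box of scale $r$ has diameter at most $C_1r$, for a constant $C_1$.

Take $z_*\in E$ and $\ell=(\ell_1,\ell_2)$ from Lemma \ref{regular}. By \eqref{branch}, for boxes in a small neighbourhood of $z_*$ the rescaled function
$$(x,y)\longmapsto r^{-1}\big(\phi(\gamma_v(x),\gamma_{v'}(y))-\phi(\gamma_v(0),\gamma_{v'}(0))\big)$$
is as close as we wish, uniformly on $[0,1]^2$, to a member of the compact family
$$\Psi(x,y)=\frac{\ell_1\lambda x}{1+\beta x}+\frac{\ell_2\lambda' y}{1+\beta' y},
\qquad|\lambda|,|\lambda'|\in[1,C_0],\quad\beta,\beta'\in[0,1].$$
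By \eqref{formula}, for each $\Psi$ there are $\rho<1/2$ and at least $\rho^{-d}$ points of $K(\cB)\times K(\cB^t)$ whose images are more than $(2C_1+1)\rho$ apart. The same points work for all functions close to $\Psi$. By compactness we obtain $\rho_0>0$ with the following property. Every box of scale $r$ near $z_*$ contains, for some $\rho\in[\rho_0,1/2]$, at least $\rho^{-d}$ boxes of scale $\rho r$ whose images under $\phi$ are at least $\rho r$ apart.

Start from one such box, of scale $r_0$, and iterate, sharing the mass of each box equally among its children. We get a probability measure on $E$ for which each box of scale $r$ in the construction has mass at most $(r/r_0)^d$. Let $U$ be an interval such that $\phi^{-1}(U)$ has positive mass. Descend the construction as long as $U$ meets the image of only one child. We stop at a box of some scale $r$ with $|U|\ge\rho_0r$, and the mass of $\phi^{-1}(U)$ is at most $(r/r_0)^d\le(|U|/\rho_0r_0)^d$. The mass distribution principle gives $HD(\phi(E))\ge d$.
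\end{proof}

\subsection{Large partial quotients}

The number $1/2$ in Theorem \ref{thm1} comes from a construction of the type introduced by Good \cite{Go}.

\begin{lemma}\label{cusp}
\begin{enumerate}
\item[(i)] For $0<s<1/2$ and $c>c_\nu$ there is an $s$-large block set $\cB$ with $\bar f(\cB)<c$.
\item[(ii)] $D(c_\nu)\ge1/2$.
\item[(iii)] If $c<c_\nu$, there is $L\in\N$ such that $\delta_\nu(\alpha)<c+1/L$ implies $a_n\le L$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $c$ has the following property, which holds for $c=c_\nu$.
\begin{itemize}
\item[$(*)$] For every $k\in\N$, some $\alpha$ has $\delta_\nu(\alpha)<c+1/k$ and infinitely many partial quotients $a_n\ge k$.
\end{itemize}
For such an $\alpha$ choose $l<l'$ of the same parity with $a_l,a_{l'}\ge k$, and so large that $f_n<c+1/k$ for $n\ge l$. The word $e_k=a_{l+1}\dots a_{l'-1}$ has odd length. A choice made for $k$ also serves for all smaller values, so we may assume that the parity of $l$ does not depend on $k$.

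Suppose that a sequence contains $a\,e_k\,a'$ with $a,a'\ge k$, and with $a$ at a position of that parity. At the positions of $a\,e_k$, the numbers $x_n,y_n$ differ by at most $1/k$ from the corresponding ones for $\alpha$. Hence $f_n\le c+O(1/k)$ there.

Choose integers $H_k>k$ with $H_k\ge(8q(e_k))^k$. Let $\cB_k$ consist of the words $a\,e_k$ if $l$ is odd, or $e_k\,a$ if $l$ is even, with $H_k\le a<2H_k$. Then $\bar f(\cB_k)\le c+O(1/k)$. Moreover $2q(b)\le H_k^{1+1/k}$ for $b\in\cB_k$, so $\cB_k$ is $\frac{k}{2k+2}$-large. Taking $c=c_\nu$ proves (i).

Now let $k(i)$ increase to infinity by steps of $0$ or $1$, so slowly that the sums $S_i=\sum_{j\le i}\log H_{k(j)}$ satisfy $S_{i+1}/S_i\to1$. Consider the numbers $[0;b_1b_2\dots]$ with $b_i\in\cB_{k(i)}$. They have unbounded partial quotients. After the first block, each copy of $e_k$ stands between two digits that are at least $k$, so $\delta_\nu\le c$ for these numbers. Thus $(*)$ implies $c\ge c_\nu$, which proves (iii).

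Finally, give each interval $I(b_1\dots b_i)$ the mass $e^{-S_i}$. These intervals have disjoint interiors and length at least
$$r_i=\prod_{j\le i}H_{k(j)}^{-2-2/k(j)}=e^{-(2+o(1))S_i}.$$
An interval of length $r\in(r_{i+1},r_i]$ meets at most three of them, so its mass is at most $3e^{-S_i}\le r^{1/2-o(1)}$. Our set therefore has dimension at least $1/2$, which for $c=c_\nu$ is (ii).
\end{proof}

\section{Critical windows and counting lemmas}\label{windows}

In this section either $\cA=\{1,\dots,L\}$ and $s_0=0$, or $\cA=\overline\N$ and $s_0=1/2$. Let $X\subset\cA^\Z$ be compact with $\sigma^2(X)=X$. Let $\cL$ be the set of words that occur in sequences of $X$, together with the empty word. Recall that words do not contain the letter $\infty$. For $s>s_0$ put
$$Z_n(s)=\sum_{w\in\cL,\ |w|=n}q(w)^{-2s}.$$
By \eqref{cont} these sums are finite and submultiplicative, so we can define
$$P(s)=\lim_{n\to\infty}\frac{\log Z_n(s)}n=\inf_{n\ge1}\frac{\log Z_n(s)}n,
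\qquad s(X)=\inf\{s>s_0:P(s)<0\}.$$
The function $P$ is convex, nonincreasing, and negative for large $s$. If $s(X)>s_0$, then $P$ is not identically $-\infty$, so it is finite and continuous on $(s_0,\infty)$. In that case $P(s(X))=0$, that is,
\begin{equation}\label{zero}
1\le Z_n(s(X))\le e^{o(n)} .
\end{equation}

\begin{proposition}\label{main}
Suppose that $f_n\le c$ on $X$ for all $n$, and that $s(X)>s_0$. Let $0<s'<s(X)$. For every large $R$ there are words $m^-,m^+$ of length $R$ and an $s'$-large block set $\cB$ such that
\begin{enumerate}
\item[(i)] $\bar f(\cB)<c$;
\item[(ii)] every $b\in\cB$ begins with $m^+$ and ends with $m^-$, and $m^-b\,m^+$ occurs in $X$ with $b$ starting at an odd position.
\end{enumerate}
\end{proposition}

We use the notion of critical window from \cite{LMV}, and we cut words at two occurrences of the same marker as in \cite{Mo,LMV}. In \cite{LMV} critical windows are counted with the implicit function theorem. Here we count them with Lemma \ref{grid} and a weighted form of the argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

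Until the end of the section we assume the hypotheses of the proposition and put $s=s(X)$. The \emph{weight} of a word is $\omega(w)=q(w)^{-2s}$, so that $\omega(vw)\le\omega(v)\omega(w)$.

\begin{definition}
A word $uv\in\cL$ with $|u|=|v|\ge1$ is a \emph{critical window} if $F_0$ or $F_1$ takes the value $c$ on the rectangle $I(v)\times I(u^t)$.
\end{definition}

\begin{lemma}\label{rare}
There are $C,\kappa>0$ such that the critical windows of length $n$ have total weight at most $Ce^{-2\kappa n}$.
\end{lemma}

\begin{proof}
Fix $\phi\in\Phi$. For $u,v\in\cL$ of length $r$, write $u\sim v$ if $\phi^2$ takes the value $c$ on $I(v)\times I(u^t)$. By Lemma \ref{finite} it suffices to show that
$$W=\sum_{u\sim v}\omega(u)\omega(v)$$
decays exponentially in $r$. Put $Z=Z_r(s)$ and $\eta=2^{-s(r-1)}$. Every word of length $r$ has weight at most $\eta$.

Five distinct words $u$ have at most eight common neighbours $v$. Indeed, by taking every second interval, five intervals with disjoint interiors yield three disjoint ones and nine yield five, so nine common neighbours would contradict Lemma \ref{grid}. By H\"older's inequality,
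\begin{align*}
W^5&\le Z^4\sum_v\omega(v)\Big(\sum_{u\sim v}\omega(u)\Big)^5\\
&=Z^4\sum_{u_1,\dots,u_5}\omega(u_1)\cdots\omega(u_5)\sum_{v\sim u_1,\dots,u_5}\omega(v).
\end{align*}
Tuples of distinct words contribute at most $Z^5\cdot8\eta$ to the last double sum. Tuples with a repetition contribute at most $10\eta Z^4\cdot Z$. Hence $W^5\le18\eta Z^9$, and \eqref{zero} finishes the proof.
\end{proof}

Given integers $R,H\ge1$, call a word of $\cL$ \emph{bad} if it is a critical window of length at least $2R$, or if it has length $2R$ and contains a letter larger than $H$. Put
$$G=\sum_{w\in\cL}\omega(w)e^{-\kappa|w|},\qquad B=\sum_{w\text{ bad}}\omega(w)e^{\kappa|w|}.$$
The sum $G$ is finite by \eqref{zero}, and it does not depend on $R$ or $H$. By Lemma \ref{rare} and the finiteness of $Z_{2R}(s)$, for every large $R$ we can choose $H$ with $GB<1$. Fix such $R$ and $H$.

Let $\mathcal T$ be the set of words of $\cL$ in which all letters, with at most $2R+2$ exceptions, lie in bad subwords.

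\begin{lemma}\label{covered}
The set $\mathcal T$ has finite total weight.
\end{lemma}

\begin{proof}
Let $w\in\mathcal T$. Take a minimal family of bad subwords with the same union as the family of all of them, and order it from left to right. Its odd members are pairwise disjoint, and so are its even members. One of these two subfamilies covers at least half of the union. Thus
$$w=v_0e_1v_1\dots e_kv_k,\qquad \sum|v_i|\le\sum|e_i|+2R+2,$$
with $k\ge0$ and all $e_i$ bad. It follows that
$$\omega(w)\le e^{\kappa(2R+2)}\prod_i\omega(v_i)e^{-\kappa|v_i|}\prod_i\omega(e_i)e^{\kappa|e_i|}.$$
So the total weight is at most $e^{\kappa(2R+2)}\sum_{k\ge0}G^{k+1}B^k<\infty$.
\end{proof}

For each $w\in\cL$ fix one occurrence of $w$ in a sequence of $X$, and number the letters of $w$ by their positions there. A \emph{cut} of $w$ is an even integer $j$ such that all the positions $(j-R,j+R]$ belong to $w$. It separates position $j$ from position $j+1$. Its \emph{marker} is the subword at $(j-R,j+R]$. The cut is \emph{good} if no bad subword of $w$ contains all these positions.

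The marker of a good cut has no letter larger than $H$, so at most $H^{2R}$ such markers exist. If $j<j'$ are good cuts of some $w\in\cL$ with the same marker $m$, we call the subword at $(j,j']$ an \emph{$m$-loop}.

\begin{lemma}\label{loops}
For some $m$, the $m$-loops have infinite total weight.
\end{lemma}

\begin{proof}
Let $w\in\cL$. Let $j_1$ be its first good cut and $j_1'$ the last good cut with the same marker. Let $j_2$ be the next good cut after $j_1'$, define $j_2'$ in the same way, and continue. The markers at $j_1,j_2,\dots$ are distinct, so we obtain
\begin{equation}\label{decomp}
w=u_0b_1u_1\dots b_ku_k,\qquad0\le k\le H^{2R}.
\end{equation}
Here each $b_i$ is a loop or is empty. Each $u_i$ has no good cut in its interior, and each of its ends is a good cut or an end of $w$.

Extend $u_i$ by $R$ letters at each end that is a good cut. We claim that the resulting word $\hat u_i$, which occupies some interval $(l,l']$, belongs to $\mathcal T$. This is clear if $l'-l\le2R+2$. Otherwise consider the even $j$ with $l+R<j<l'-R$. These are cuts that are not good, so each of their markers lies in a bad subword of $w$. That subword stays inside $(l,l']$, because otherwise it would contain the marker of a good cut at an end of $u_i$. These markers cover all but at most four letters of $\hat u_i$, which proves the claim.

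Each word of $\mathcal T$ arises in this way from at most four words $u_i$, and $q(\hat u_i)\le(2H)^{2R}q(u_i)$. By Lemma \ref{covered}, the possible words $u_i$ have finite total weight. If the loops had finite total weight too, then by \eqref{decomp} so would $\cL$. But $\sum_nZ_n(s)=\infty$ by \eqref{zero}. As there are finitely many markers, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Take $m$ from Lemma \ref{loops} and write $m=m^-m^+$ with $|m^\pm|=R$. The $m$-loops of length at least $R$ still have infinite total weight. By \eqref{cont}, a word of length $n$ satisfies
$$\omega(b)\le2^{-(s-s')(n-1)}q(b)^{-2s'}.$$
Hence the sum of $q(b)^{-2s'}$ over the $m$-loops of length $n$ cannot be bounded for $n\ge R$. So there is an $s'$-large block set $\cB$ made of $m$-loops of length at least $R$. It satisfies (ii) by the definition of a loop.

To prove (i), let $\theta\in\Sigma(\cB)$ and $n\in\Z$. Let $b$ be the block of $\theta$ that contains position $n$, and let $(j,j']$ be the interval it occupies. By (ii), $\theta$ reads $m^-b\,m^+$ on $(j-R,j'+R]$. Put
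$$r=R+\min\{n-j,\,j'-n\},$$
and let $uv$, with $|u|=|v|=r$, be the subword of $\theta$ at $(n-r,n+r]$. It lies inside $m^-b\,m^+$ and contains one of its two extreme markers. In the word from which $b$ was cut, these are markers of good cuts. Hence $uv$ is not a critical window, and $F_n\ne c$ on $I(v)\times I(u^t)$.

On the other hand, $uv$ occurs in $X$ centred at a position with the parity of $n$. So this rectangle contains a point where $F_n\le c$. Being compact and connected, it satisfies $\max F_n<c$. It also contains $(x_n(\theta),y_n(\theta))$. Only finitely many rectangles arise as $\theta$ and $n$ vary, so $\bar f(\cB)<c$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Given $c$, take $\cA=\overline\N$ if $c\ge c_\nu$. If $c<c_\nu$, take $\cA=\{1,\dots,L\}$ with $L$ from Lemma \ref{cusp}(iii). Let $s_0$ be as in Section \ref{windows}, and put
$$X_c=\{\theta\in\cA^\Z:f_n(\theta)\le c\text{ for all }n\in\Z\}.$$

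\begin{proof}[Proof of Theorem \ref{thm1}]
We first show that
\begin{equation}\label{upper}
D(c^+)\le s(X_c).
\end{equation}
Let $s>s(X_c)$ and choose $n$ with $Z_n(s)<1$. Let $\mathcal W_k$ be the set of words that occupy an interval $(j,j+n]$ in some sequence $\theta$ satisfying
$$\theta_i\in\cA\quad\text{and}\quad f_i(\theta)\le c+1/k\qquad\text{for }|i-j|\le k+n .$$
These sets decrease with $k$. After an even shift we may assume $j\in\{0,1\}$, so by compactness a word that lies in all of them occurs in $X_c$. Since $s>s_0$, dominated convergence gives $\sum_{w\in\mathcal W_k}q(w)^{-2s}<1$ for all large $k$.

For such $k$, the intervals $I(w_1\dots w_i)$ with all $w_j\in\mathcal W_k$ satisfy
$$\sum|I(w_1\dots w_i)|^s\le\Big(\sum_{w\in\mathcal W_k}q(w)^{-2s}\Big)^i\longrightarrow0 .$$
So the numbers whose expansion is eventually a concatenation of words of $\mathcal W_k$ form a set of dimension at most $s$. For large $k$ this set contains $\{\delta_\nu<c+1/k\}$, by Lemma \ref{perron} and the choice of $\cA$. This proves \eqref{upper}.

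If $s(X_c)>s_0$, then Proposition \ref{main} and \eqref{KB} give $D(c^-)\ge s(X_c)$. In all cases, therefore,
$$D(c^+)\le s(X_c)\le\max\{s_0,D(c^-)\}.$$
For $c<c_\nu$ we have $s_0=0$, so $D$ is continuous at $c$ and $D(c)=s(X_c)$. For $c\ge c_\nu$ we have $s_0=1/2\le D(c)$ by Lemma \ref{cusp}(ii), so
$$D(c^+)=D(c)=\max\{1/2,D(c^-)\}.$$
If $c>c_\nu$, then $D(c^-)\ge1/2$, and $D$ is continuous at $c$.
\end{proof}

The same argument gives the following approximation from inside.

\begin{lemma}\label{inside}
If $0<s<D(c^-)$, there is an $s$-large block set $\cB$ with $\bar f(\cB)<c$.
\end{lemma}

\begin{proof}
Choose $c'<c$ with $D(c')>s$. By \eqref{upper}, $s(X_{c'})>s$. If $s(X_{c'})>s_0$, apply Proposition \ref{main} to $X_{c'}$. Otherwise $s<s_0$, so $s<1/2$ and $c>c'\ge c_\nu$, and Lemma \ref{cusp}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Upper bound.} If $c>c_\nu$, then $2D(c^-)\ge1$ and there is nothing to prove. Let $c'<c\le c_\nu$ and $s>D(c')=s(X_{c'})$. By compactness, each value $\delta_\nu(\alpha)\le c'$ equals $f_0(\theta)$ or $f_1(\theta)$ for some $\theta\in X_{c'}$.

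The sum of $q(w)^{-2s}$ over all words occurring in $X_{c'}$ converges. So $O(Q^{2s})$ of these words satisfy $Q\le q(w)<2LQ$. The corresponding intervals $I(w)$ and $I(w^t)$ have length at most $Q^{-2}$, and they cover the values of $x_n$ and $y_n$ on $X_{c'}$. As $F_0$ and $F_1$ are Lipschitz, $\mathbb{D}_\nu\cap(-\infty,c']$ is covered by $O(Q^{4s})$ intervals of length $O(Q^{-2})$. Its dimension is thus at most $2D(c')$. Now let $c'\nearrow c$.

\emph{Lower bound.} As in \cite[Lemma 3]{Mo}, we insert a word of high value into sequences of lower value. Let $0<s<s_1<D(c^-)$. By Lemma \ref{inside} there is an $s_1$-large block set $\cB_1$ with $c_1:=\bar f(\cB_1)<c$. Put $X=\Sigma(\cB_1)$, which has a finite alphabet. By \eqref{cont}, $Z_n(s_1)\ge1$ whenever $n$ is a multiple of the block length. Hence $s(X)\ge s_1$.

Apply Proposition \ref{main} to $X$ at the level $c_1$, with $R$ so large that $c_1+\varepsilon_R<c$. We get words $m^\pm$ and an $s$-large block set $\cB$ with $c_2:=\bar f(\cB)<c_1$. Choose $c_3$ and $R'$ with
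$$c_2+\varepsilon_{R'}<c_3<c_1-\varepsilon_{R'} .$$

In $\Sigma(\cB_1)$, finitely many occurring words can be placed one after another, with gaps, keeping the parities of their positions. So there is a word $e_0$ of even length that has property (ii) of Proposition \ref{main} and contains, with the correct parity, the $2R'$ letters around a position where the value $c_1$ is attained. Let $e$ be $e_0$ with $R'$ blocks of $\cB$ added on each side.

Consider any bi-infinite concatenation of words of $\cB\cup\{e\}$, each starting at an odd position. Each of its subwords of length $2R$ occurs in $X$ with the same parity. By \eqref{modulus} we have:
\begin{enumerate}
\item[(a)] $f_n\le c_1+\varepsilon_R<c$ at every position;
\item[(b)] $f_n>c_3$ at some position in each copy of $e$;
\item[(c)] $f_n<c_3$ at every position outside the copies of $e$.
\end{enumerate}

Given $x=[0;b_1b_2\dots]\in K(\cB)$ and $y=[0;b_{-1}^tb_{-2}^t\dots]\in K(\cB^t)$, let
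$$\theta=\dots b_{-2}\,b_{-1}\,e\,b_1\,b_2\dots,\qquad V(x,y)=\max_{1\le n\le|e|}f_n(\theta),$$
where $e$ starts at position $1$. Let $\alpha\in(0,1)$ be the number whose expansion is the concatenation, over $k=1,2,\dots$, of the words $b_{-k}\dots b_{-1}\,e\,b_1\dots b_k$. By (b), (c) and \eqref{modulus}, $\delta_\nu(\alpha)=V(x,y)$. By (a), this value is less than $c$. So $V$ maps $K(\cB)\times K(\cB^t)$ into $\mathbb{D}_\nu\cap(-\infty,c)$.

By Lemma \ref{finite}, at each point we have
$$V(x,y)=\phi(\gamma_v(x),\gamma_{u^t}(y))^2$$
for some $\phi\in\Phi$ and some splitting $e=uv$. These finitely many equations define closed sets that cover $K(\cB)\times K(\cB^t)$. One of them has nonempty interior, and so contains a product of two cylinders. Hence, for some words $w,w'$,
$$\mathbb{D}_\nu\cap(-\infty,c)\supset\big\{\phi(z)^2:z\in\gamma_w(K(\cB))\times\gamma_{w'}(K(\cB^t))\big\}.$$
As $\phi>0$, Lemma \ref{image} gives $d_\nu(c)\ge\min\{1,2s\}$. Letting $s\nearrow D(c^-)$ proves the formula. The remaining assertions follow from Theorem \ref{thm1}.
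\end{proof}

We finish with the $L^p$ norms.

\begin{proof}[Proof of Corollary \ref{cor}]
In our normalization, Andersen and Duke \cite[Theorems 3 and 4]{AD} proved that $c_\nu=1$ for every $p$, and that $\min\mathbb{D}_\nu=1$ for $1\le p\le2$. In the latter case $D(1^-)=0$, and the assertion follows from Theorems \ref{thm1} and \ref{thm2}.

Let $p>2$, and let all partial quotients of $\alpha\in(0,1)$ lie in $[H,2H)$. Then $x_n,y_n\in[1/(2H),1/H]$. By convexity, the maximum of $\nu(g_t\zeta_n)$ over $[t_n,t_{n+1}]$ is attained at an endpoint. So \eqref{basis} gives
$$\delta_\nu(\alpha)\le\frac{1+H^{-p}}{1+(2H)^{-2}}<1$$
for large $H$, where $H^{-\infty}=0$. These numbers $\alpha$ form the set $K(\cB)$, where $\cB$ consists of $H^2$ words of length two, each with $2q(b)\le16H^2$. Its dimension is at least $\log H/(2\log4H)$, which tends to $1/2$. Therefore $D(1^-)\ge1/2$, and both functions are continuous.
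\end{proof}

\end{document}
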